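# Polar foliations on simply connected manifolds: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrino and Töben proved that a singular Riemannian foliation with sections and compact leaves on a simply connected manifold has no exceptional leaves. We give a short proof that uses no structure theory of singular foliations and no compactness. We continue the local projection onto a section analytically, and control the singular set by intersecting the sections through a point. The convex fundamental domain and the Coxeter structure of the leaf space follow.

## 1. Statements and earlier proofs

Let $M$ be a complete connected Riemannian $n$-manifold. A *singular Riemannian foliation* $\mathcal F$ is a partition of $M$ into connected, injectively immersed submanifolds, the *leaves*, with two properties.

- Every vector tangent to a leaf extends to a smooth vector field tangent to all leaves.
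- A geodesic perpendicular to one leaf is perpendicular to every leaf it meets. Such a geodesic is called *horizontal*.

Write $L_x$ for the leaf through $x$. The leaves of maximal dimension $n-k$, and their points, are *regular*; the others are *singular*. The regular points form an open set $M_0$.

A *section* is a totally geodesic isometric immersion $\iota:\Sigma\to M$ of a complete connected $k$-manifold that meets $M_0$ and is perpendicular to every leaf it meets. The foliation is *polar* if every regular point lies on a section. A *chamber* is a component $\Omega$ of $\iota^{-1}(M_0)$, and $\overline\Omega$ is its closure in $\Sigma$.

**Theorem A.** *Let $\mathcal F$ be a polar foliation of a complete simply connected manifold $M$, and let $\Omega$ be a chamber. There is a Riemannian submersion $r:M_0\to\Omega$, with $r\circ\iota=\mathrm{id}$ on $\Omega$, whose fibres are the regular leaves. Every regular leaf has trivial normal holonomy.*

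**Theorem B.** *Under the same hypotheses:*

1. *$\Omega$ is convex: every shortest geodesic between two of its points, in $\Sigma$ or in $M$, lies in it.*
2. *All leaves are closed and embedded.*
3. *The map $y\mapsto L_{\iota y}$ gives homeomorphisms $\overline\Omega\to M/\mathcal F$ and $\Omega\to M_0/\mathcal F$.*
4. *$M/\mathcal F$ is a Coxeter orbifold whose underlying space is simply connected.*

For compact leaves these contain the two main theorems of Alexandrino and Töben [AT]. Lytchak [L] removed the compactness assumption and proved B(2).

### Earlier proofs

I know of three proofs that the holonomy is trivial.

- **Alexandrino and Töben [AT]** use equifocality and the slice theorem of [A1]. The latter reduces the local structure to isoparametric theory [T], which already includes the Euclidean case of Theorem A. They then construct a continuous frame bundle across the singular set and study fundamental groups of pseudogroups.
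- **Lytchak [L, Theorem 1.2]** resolves $\mathcal F$ into a regular foliation of a complete manifold, following Boualem and Töben, and applies the Blumenthal–Hebda decomposition theorem [BH]. He concludes with a topological theorem [L, Theorem 1.5] that rests on Molino's structure theory and is implicit in [M, pp. 213–214].
- **Alexandrino [A2]** uses the slice theorem and Töben's Weyl group. He constructs a surjection from $\pi_1(M)$ onto a quotient of the lifted Weyl group and applies Davis's theory of reflection groups.

### What is new

The theorems are known; the contribution is the proof. Theorem A follows from three short lemmas (Sections 2–5). We use no slice theorem, isoparametric theory, equifocality across singular leaves, resolution, decomposition theorem, Weyl group, orbifold or pseudogroup. We also do not use Molino's homothety lemma, his stratification, or infinitesimal foliations.

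Two observations replace these tools.

- In a slice at a singular point $q$, the points whose leaves have the same dimension as $L_q$ form an intersection of sections. They therefore form a linear subspace in normal coordinates (Lemma 2).
- The local projection onto a section can be continued entirely inside $M_0$, with values in one chamber (Lemma 3). The incompleteness of $M_0$ does no harm, because the distance to the singular set is constant on leaves.

Several ideas are borrowed. Discarding codimension three and finding circles in codimension two comes from [M] and [L]. The conclusion of Lemma 2 also follows from Molino's theory; only its proof is new. Continuing local projections is the classical developing map idea (compare [BH]). Lemma 1 is standard. Lemma 4 and its use for convexity are the usual corner-cutting argument, as in [AT, Section 3].

## 2. Tools

Besides elementary Riemannian geometry and covering space theory, we use two textbook facts.

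**(F) Regular foliations** [M, Chapters 1 and 3]. On $M_0$ the leaves are locally the fibres of Riemannian submersions, and these send horizontal geodesics to geodesics. Sliding along a path in a regular leaf defines its *holonomy*, a germ of an isometry between the sections through its endpoints. If a continuous family of leaf paths $c_z$ joins the points $z$ of one local section to points $h(z)$ of another, then the germ of $h$ at $z$ is the holonomy of $c_z$.

**(G) General position** [H, Chapter 3]. Let $Z$ be a closed subset of a manifold, contained in countably many submanifolds of codimension greater than $j$. A smooth map of a $j$-disc whose boundary misses $Z$ can be perturbed, keeping its boundary values, so that it misses $Z$.

**Lemma 1.** *If $Z$ is a closed union of leaves, then $d(\cdot,Z)$ is constant on every leaf.*

*Proof.* Let $c$ be a smooth curve in a leaf outside $Z\ne\emptyset$, and put $u(s)=d(c(s),Z)$. A shortest geodesic from $c(s_0)$ to $Z$ is perpendicular to the leaf through its endpoint, hence also to $c'(s_0)$. The first variation formula gives $u(s)\le u(s_0)+o(|s-s_0|)$. So the locally Lipschitz function $u$ has derivative zero wherever it is differentiable. ∎

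## 3. Singular points

Fix $q\in M$, put $m=\dim L_q$, and let $B$ be a small strongly convex ball about $q$. For $x\in B$ put
$$N_x=\{y\in B:\ \text{the segment } xy \text{ is horizontal}\},$$
including $x$ itself. This is a connected submanifold of dimension $n-\dim L_x$, closed in $B$. Clearly $y\in N_x$ if and only if $x\in N_y$.

If $x$ is regular, then $N_x$ is a piece of a section. Being totally geodesic, connected and closed in $B$, it is the union of the geodesics of $B$ tangent to it at any one of its points. Hence
$$x\text{ regular},\ y\in N_x\quad\Longrightarrow\quad N_x\subset N_y .\tag{1}$$

Choose compactly supported vector fields $X_1,\dots,X_m$, tangent to the leaves, that span $T_qL_q$. For $t\in\mathbb R^m$ and $a\in N_q$, let $\psi(t,a)\in L_a$ be the image of $a$ under the time-one flow of $\sum t_iX_i$. By the inverse function theorem we can choose a small open ball $P\subset\mathbb R^m$ about $0$, and then a much smaller open ball $S\subset N_q$ about $q$, such that:

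- **(i)** $\psi$ embeds $\overline P\times S$ in $B$, and on this set $\psi(t,a)\in N_q$ only for $t=0$;
- **(ii)** $\operatorname{diam}S<d\big(S,\psi(\partial P\times S)\big)$.

We call $S$ a *slice* and the open set $\psi(P\times S)$ a *box* at $q$. For $a\in S$, the leaf $L_a$ contains $P_a=\psi(P\times\{a\})$. So it is transverse to $S$ and has dimension at least $m$.

Call an open subset of $M_0$ *elementary* if it admits a submersion onto a connected, simply connected manifold whose fibres are connected open subsets of leaves. Every regular point has an elementary neighbourhood.

**Lemma 2.** *Let $q$ be a singular point in the closure of $M_0$. Then $V=\{a\in S:\dim L_a=m\}$ is a submanifold with $\dim V<k<\dim S$. Thus the points of the box whose leaves have dimension $m$ form a submanifold $A_q=\psi(P\times V)$ of codimension at least $2$.*

*If this codimension is $2$, then $q$ has a connected open neighbourhood $U$ such that $U\cap M_0$ is elementary.*

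*Proof.* The set $R=S\cap M_0$ is open in $S$. It is nonempty because the box meets $M_0$. For $x\in R$ we have $q\in N_x$. So $N_x\subset N_q$ by (1), and $N_x$ is a linear subspace in normal coordinates at $q$. We claim that
$$V=S\cap\bigcap_{x\in R}N_x .\tag{2}$$

If $a$ lies in the right side, then $R\subset N_a$. Hence $\dim N_a\ge n-m$, which forces $\dim L_a=m$.

Conversely, let $a\in V$ and $x\in R$. Let $y$ be a point of $\overline{P_a}$ nearest to $x$. By (ii) it lies in $P_a$, which is open in $L_a$. So the segment $xy$ is horizontal, and $y\in N_x\subset N_q$. By (i), $y=a$. This proves (2).

Thus $V$ is an open piece of a linear subspace in normal coordinates. For $x\in R$ we have $x\in(S\cap N_x)\setminus V$, so $\dim V<k$. Also $\dim S=n-m>k$.

Now suppose that the codimension is $2$. Then $m=n-k-1$. So $R=S\setminus V$, and the leaves cut $R$ in a foliation by curves. For $a\in V$ and $x\in R$, the segment $ax$ is horizontal and lies in $N_x\subset N_q$. Therefore $d(a,\cdot)$ is constant along each of these curves, and on $R$ it equals the intrinsic distance from $a$ in $N_q$.

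Take Fermi coordinates $(a,u)\in V'\times D^2$ near $q$ for the submanifold $V$ of $N_q$. Here $V'\subset V$ is a ball and $D^2$ is a disc of radius $\delta$. In these coordinates $a$ is the nearest point of $V$ and $|u|$ is the distance to $V$. Both are constant along the curves, so each circle $\{a\}\times\{|u|=\mathrm{const}>0\}$ lies in a leaf.

Put $U=\psi(P\times V'\times D^2)$. The map $\psi(t,a,u)\mapsto(a,|u|)$ is a submersion of $U\cap M_0$ onto $V'\times(0,\delta)$. Its fibres $P\times S^1$ are connected open subsets of leaves. ∎

## 4. Folds

Fix a chamber $\Omega$. A *fold* on an open set $U\subset M_0$ is a smooth map $f:U\to\Omega$ such that:

- $f$ is locally constant along the leaves;
- near each $x\in U$, the restriction of $f$ to the section through $x$ is the holonomy of some path in $L_x$ from $x$ to $\iota f(x)$.

For example, for $p\in\Omega$, the projection along the leaves from a small neighbourhood of $\iota p$ to $\Omega$ is a fold.

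Locally, a fold is one of the submersions in (F) followed by a local isometry. So it is a Riemannian submersion, and *on a connected set it is determined by any one of its germs*.

**Lemma 3.** *If $U$ is elementary, every germ of a fold at a point of $U$ extends to a fold on $U$.*

*Proof.* Let $D\subset U$ be a small convex ball in a section, with $\operatorname{diam}D<d(D,M\setminus M_0)$. Let $c:[0,1]\to M_0$ be a leaf path from $x\in D$ to $\iota y$, where $y\in\Omega$. We first extend its holonomy to all of $D$.

For $z=\exp_xv\in D$, let $v(u)$ be the image of $v$ under the differential of the holonomy of $c|_{[0,u]}$. By Lemma 1,
$$|v(u)|=|v|<d(x,M\setminus M_0)=d(c(u),M\setminus M_0).$$
So the horizontal geodesics $\gamma_u(t)=\exp(t\,v(u))$, $0\le t\le1$, stay in $M_0$.

The local submersions in (F) send neighbouring $\gamma_u$ to one and the same geodesic. This holds near $t=0$ by the choice of $v(u)$, and it passes from each chart along $\gamma_u$ to the next. Hence $u\mapsto\gamma_u(1)$ is a leaf path from $z$ to $\iota h(z)$, where $h(z)=\exp^\Sigma_y v(1)\in\Omega$. These paths depend continuously on $z$. By (F), $h:D\to\Omega$ extends the holonomy of $c$, and each of its germs is a holonomy germ.

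Now let $s:U\to Q$ be the submersion that makes $U$ elementary. A fold germ at $x$ has the form $g\circ s$, with $g$ a germ at $s(x)$. Then $g\circ s$ is a fold germ at every point of the same fibre, since that point can be joined to $x$ within the fibre.

We have just shown that every such germ $g$ at a point of the open set $s(D)\cong D$ extends over $s(D)$, and the extension is unique. So these germs form a covering space of $Q$. Since $Q$ is simply connected, each of them extends over $Q$. ∎

## 5. Proof of Theorem A

**The regular set.** Apply Lemma 2 and, for each value of $m$, pass to countably many boxes. This covers the boundary $\partial M_0$ by countably many submanifolds of codimension at least $2$.

Let $O$ be a connected open set that meets $M_0$. By (G), $O\setminus\partial M_0$ is connected, so it equals $O\cap M_0$. Taking $O=M$ shows that $M_0$ is dense. Thus Lemma 2 applies at every singular point, and
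$$O\cap M_0\ \text{is nonempty and connected for every nonempty connected open } O.\tag{3}$$

**Continuation.** Let $M_1\supset M_0$ be the union of all connected open sets $U$ for which $U\cap M_0$ is elementary. By Lemma 2, the closed set $M\setminus M_1$ is covered by countably many $A_q$ of codimension at least $3$. By (G), $M_1$ is connected and simply connected.

Consider the sheaf
$$O\longmapsto\{\text{folds on }O\cap M_0\}$$
on $M_1$. By Lemma 3, (3) and unique continuation, it is constant on each of the sets $U$. It is therefore constant on $M_1$. So the germ of the local projection at $\iota p$, for a chosen $p\in\Omega$, extends to a fold
$$r:M_0\to\Omega .$$

The local isometry $r\circ\iota:\Omega\to\Omega$ is the identity near $p$, hence everywhere. The map $r$ is constant on leaves and satisfies $\iota r(x)\in L_x$. So its fibres are exactly the regular leaves.

**Holonomy.** Every normal vector of a regular leaf is a value of a normal field $\xi=\operatorname{grad}(\varphi\circ r)$ with $\varphi\in C^\infty(\Omega)$. For $X$ tangent and $Y$ normal to the leaf,
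$$\langle\nabla_X\xi,Y\rangle=\langle\nabla_Y\xi,X\rangle=0 .$$
The first equality is the symmetry of the Hessian. The second holds because $\xi$ is tangent to the sections, which are totally geodesic. So every normal vector extends to a parallel normal field on the whole leaf. ∎

## 6. Proof of Theorem B

**Lemma 4.** *Let $\gamma:[0,\ell]\to M$ be a unit speed horizontal geodesic starting at a regular point. Let $\varphi:M\to\mathbb R$ be $1$-Lipschitz and, near $\gamma((0,\ell))$, locally constant along leaves. If $\varphi(\gamma(t))=\ell-t$ for all $t$, then $\gamma(t)$ is regular for $t<\ell$.*

*Proof.* Otherwise let $q=\gamma(t)$, $t<\ell$, be the first singular point, and let $S$ be a slice at $q$. For small $\varepsilon>0$ the regular point $x=\gamma(t-\varepsilon)$ lies in $S$. Its leaf cuts $S$ in a submanifold of positive dimension. Along this submanifold $\varphi$ is constant near $x$. So is $d(q,\cdot)$, because segments from $q$ to $S$ are horizontal.

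Hence there is $x'\ne x$ with $\varphi(x')=\varphi(x)$ and $d(x',q)=\varepsilon$. The path from $x'$ through $q$ to $\gamma(t+\varepsilon)$ has a corner, so
$$d(x',\gamma(t+\varepsilon))<2\varepsilon=\varphi(x')-\varphi(\gamma(t+\varepsilon)).$$
This contradicts the Lipschitz bound. ∎

### Convexity

A regular leaf is closed in $M_0$ by Theorem A. By Lemma 1 it stays at positive distance from $M\setminus M_0$, so it is closed in $M$.

Let $y,y'\in\Omega$, and let $\gamma$ be a shortest geodesic from $\iota y$ to $L=L_{\iota y'}$. It is horizontal, and it stays in $M_0$ by Lemma 4 with $\varphi=d(\cdot,L)$. So it lifts to a geodesic of $\Omega$ starting at $y$. By Theorem A the lift ends at $y'$. Therefore
$$d_\Sigma(y,y')\le d(\iota y,L_{\iota y'})\le d(\iota y,\iota y')\le d_\Sigma(y,y'),\tag{4}$$
and equality holds throughout. Every shortest geodesic between the two points, in $M$ or in $\Sigma$, is thus such a $\gamma$ or its lift. This proves B(1).

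### Closed leaves and the fundamental domain

By (4) and Lemma 1, all regular points $x,x'$ satisfy
$$d_\Sigma(rx,rx')=d(x,L_{x'})\le d(x,x').$$
So $r$ extends to a $1$-Lipschitz map $r:M\to\overline\Omega$, with $r\circ\iota=\mathrm{id}$ on $\overline\Omega$. In any box, $r(\psi(t,a))=r(a)$ by density of $M_0$. Hence $r$ is constant on all leaves.

Theorem A and (4) hold for every chamber of every section. Consequently
$$r\ \text{maps the closure of every chamber isometrically onto }\overline\Omega.\tag{5}$$

Take a box at any point $q$ and put $\varphi=d(\cdot,P_q)$. Near $q$ and off $P_q$, this function is smooth and its gradient is perpendicular to the leaves. After shrinking $S$, it equals $d(\cdot,q)$ on $S$.

For regular $z\in S$, Lemma 4 shows that the segment $zq$, without its endpoint $q$, lies in a chamber. By (5),
$$d_\Sigma(rz,rq)=d(z,q).\tag{6}$$
By density, (6) holds for all $z\in S$. So the fibre of $r$ through $q$ meets the box exactly in $P_q$.

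Thus every leaf is embedded and is open in its fibre. A fibre is a closed union of leaves, so every leaf is closed. This proves B(2).

By Lemma 1, $d(\iota rx,L_q)=d(x,L_q)$ for regular $x$, and hence for all $x$. Taking $x=q$ gives $\iota r(q)\in L_q$. So $r$ induces a continuous inverse of the continuous map $\overline\Omega\to M/\mathcal F$, $y\mapsto L_{\iota y}$. Since $r(M_0)=\Omega$, this proves B(3).

Both $r$ and $\iota$ are $1$-Lipschitz, so this homeomorphism is an isometry for the distance between leaves. Moreover, $\overline\Omega$ is a retract of $M$, so it is simply connected.

### The Coxeter structure

Put $\rho=r\circ\iota:\Sigma\to\overline\Omega$. We show that near each $y\in\overline\Omega$ it is the quotient map of a finite reflection group.

*The chambers are dense in $\Sigma$.* Otherwise some nonempty open subset of $\Sigma$ consists of singular points. Choose a point in it whose leaf has the largest dimension. Then $\iota$ embeds a neighbourhood of this point in the submanifold $V$ of Lemma 2. This is impossible, because $\dim V<k$.

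*Near $y$ the chambers are congruent cones.* Let $D\subset\Sigma$ be a small convex normal ball of radius $\varepsilon$ about $y$. By (6) we may assume that $y$ is the only point of $\rho^{-1}(y)$ within distance $2\varepsilon$ of $y$.

Suppose the closure of a chamber $\Omega'$ of $\Sigma$ contains a point $z\in D$. By (5), the point $y'\in\overline{\Omega'}$ with $\rho y'=y$ satisfies
$$d_\Sigma(y',z)=d_\Sigma(y,\rho z)\le d_\Sigma(y,z)<\varepsilon .$$
So $y'=y$. Thus $\rho$ maps $\overline{\Omega'}\cap D$ isometrically onto $\overline\Omega\cap D$, fixing $y$.

The sets $\Omega'\cap D$ are disjoint and have equal volume. So only finitely many chambers $\Omega_1=\Omega,\dots,\Omega_N$ meet $D$. The convex sets $K_i=\overline{\Omega_i}\cap D$ contain $y$ and cover $D$.

A radius of $D$ through a point of $\Omega_i$ lies entirely in $K_i$. Indeed, if a later point of the radius lies in $K_j$, then so does the given point, by convexity, and hence $j=i$. So in normal coordinates $K_i$ is the intersection of $D$ with a closed cone $C_i\subset T_y\Sigma$. The cone is convex, because the midpoint of $\exp_y(tv)$ and $\exp_y(tv')$ is $\exp_y\big(t(v+v')/2+o(t)\big)$.

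The cones $C_i$ cover $T_y\Sigma$ and have disjoint nonempty interiors. Separating them pairwise by hyperplanes shows that they are polyhedral.

Put $C=C_1$. The isometry $(\rho|_{K_i})^{-1}:K_1\to K_i$ preserves radii and the angles between them. So in normal coordinates it is the restriction of an orthogonal map $w_i$ with $w_iC=C_i$. Let $W=\{w_1=1,\dots,w_N\}$. Applying $\rho$ gives
$$wv=w'v',\quad w,w'\in W,\quad v,v'\in C\qquad\Longrightarrow\qquad v=v'.\tag{7}$$

*$W$ is a reflection group.* Let $\sigma$ be the reflection in a facet $F$ of $C$, and let $w\in W$. The facet $wF$ is covered by the cones other than $wC$. So $wF\cap w'C$ spans a hyperplane for some $w'\ne w$. By (7), $w$ and $w'$ agree on the span of $F$, and hence $w'=w\sigma$.

Thus $W$ contains the group $\Gamma$ generated by the reflections in the facets of $C$, and $\Gamma$ is finite. Every $\Gamma$-orbit meets $C$: a point of the orbit nearest to a fixed interior point of $C$ cannot be separated from that point by the hyperplane of a facet. Since the cones $wC$ have disjoint interiors, $W=\Gamma$ and $C$ is a Weyl chamber of $W$.

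Through $\exp_y$, the group $W$ acts smoothly on $D$. Each element is isometric on every $K_i$, hence on $D$. The orbits are the fibres of $\rho|_D$, so $\rho$ induces an isometry $D/W\to\overline\Omega\cap D$. These charts are compatible, since each is a restriction of $\rho$ and contains its own image. Hence $M/\mathcal F\cong\overline\Omega$ is a Coxeter orbifold. This proves B(4). ∎
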